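\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\title{A Matrix Quantum Null Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a null plane, quantum focussing says that the Hessian of the relative entropy $D$, with respect to the shape of the cut, has non-negative entries. We determine all linear inequalities that this Hessian obeys. Let $P_j$ be commuting averaged null energy operators that generate the deformations. We prove that $\sum C_{jl}\,\partial_j\partial_l D\geq0$ holds in every state if and only if $\sum C_{jl}P_jP_l$ is a positive operator. The Quantum Null Energy Condition (QNEC) and strong subadditivity are the two simplest cases of this {\em Matrix QNEC}. Other cases give a remainder term for the QNEC and an independent five-party inequality. We also prove that $D$, and every sandwiched R\'enyi divergence of order greater than one, is convex between any two cuts, including cuts that cross. No assumption is made on the state. At leading order in Newton's constant, this gives a quantum Bousso bound for light-sheets that run to the future on some generators and to the past on others.
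\end{abstract}

\section{Introduction}
\label{sec-intro}

Gravity focusses light because energy is positive. Quantum matter can have negative energy density, and Bousso, Fisher, Leichenauer and Wall (BFLW) proposed that focussing survives if area is replaced by the generalized entropy $S_\text{gen}$~\cite{BFLW}. Label a cut of a null hypersurface by its affine position $V(y)$ on each generator $y$. The quantum expansion $\Theta$ is $4G_N$ times $\delta S_\text{gen}/\delta V$ per unit area, with $\hbar=1$. The Quantum Focussing Conjecture (QFC) reads
\begin{equation}
\frac{\delta\,\Theta[V;y_1]}{\delta V(y_2)}\leq0~.
\label{eq-qfc}
\end{equation}

On a weakly perturbed null plane or Killing horizon, $S_\text{gen}$ equals an affine functional of $V$ minus the relative entropy $D$ between the state and the vacuum outside the cut~\cite{Wall11}. The conjecture then becomes a statement about field theory. For a family of cuts $V=V_0+\sum_ja_jf_j$ with profiles $f_j(y)\geq0$, it says that
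\begin{equation}
H_{jl}\equiv\frac{\partial^2D}{\partial a_j\,\partial a_l}\geq0\qquad\text{for all }j,l~.
\label{eq-entry}
\end{equation}
For disjoint profiles this is strong subadditivity. The diagonal entries give the Quantum Null Energy Condition (QNEC), for which BFLW sketched a free-field proof. Proofs of increasing generality followed~\cite{BFKLW,KL,BFKW,CF,HL}. Faulkner recently removed the last assumption on the state~\cite{F1}. He also proved the diagonal inequality for all sandwiched R\'enyi divergences of order $p\geq1$~\cite{F2}, after Kibe and Roy had treated integer orders~\cite{KR1}.

These results constrain the Hessian one entry at a time. Classical field theory suggests that more is true. There the null energy condition gives
\begin{equation}
H_{jl}=2\pi\int dy\,T_{kk}(y)\,f_j(y)f_l(y)~,\qquad T_{kk}\geq0~,
\end{equation}
so $H$ is a sum of matrices $EE^T$ built from vectors $E$ with non-negative components. Such a matrix is called {\em completely positive}.\footnote{This is the terminology of matrix theory~\cite{HN}. It is unrelated to completely positive maps.} In particular it has no negative eigenvalue, which does not follow from Eq.~\eqref{eq-entry}. In the quantum theory, entanglement adds nonlocal terms to $H$, and strong subadditivity bounds them only from below.

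We will show that the quantum Hessian is also completely positive. More precisely, let $P_j$ be the averaged null energy smeared with $f_j$. Then for a real symmetric matrix $C$,
\begin{equation}
\sum_{j,l}C_{jl}H_{jl}\geq0\ \text{ in every state}
\quad\Longleftrightarrow\quad
\sum_{j,l}C_{jl}P_jP_l\geq0~.
\label{eq-main}
\end{equation}
We call this the {\em Matrix QNEC}. Since it is an equivalence, it leaves no further inequalities of this form to be found. We also show that $D$ and its R\'enyi versions are convex on the whole space of cuts. The earlier convexity theorems concern nested cuts.

In Sec.~\ref{sec-review} we review the algebraic setting and the known inequalities. In Sec.~\ref{sec-results} we state our two theorems. In Sec.~\ref{sec-impl} we derive three implications: a remainder term for the QNEC, a five-party inequality, and a two-sided quantum Bousso bound. Only the last involves gravity, and only at leading order in $G_N$.

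The proof is given in Sec.~\ref{sec-proof}. Its main idea is that, to second order, a shape deformation of either sign acts on the R\'enyi divergence like a bounded operator inside the algebra. The approximation arguments needed for general states are in Appendix~\ref{app}. In Sec.~\ref{sec-other} we discuss the relation to earlier work.

\section{Null Cuts and the Quantum Null Energy Condition}
\label{sec-review}

In this section we fix our hypothesis, define the divergences, and recall what is known about their second derivatives.

\subsection{Algebras of Null Cuts}

Let $M$ be a von Neumann algebra on a Hilbert space $\cH$, with a cyclic and separating unit vector $\Omega$. We write $\omega$ for the state defined by $\Omega$, and $\Delta$, $J$ for its modular operator and conjugation. Our only hypothesis is the following.

\medskip\noindent
{\bf (H)} {\em There are strongly commuting self-adjoint operators $P_1,\dots,P_n\geq0$ that annihilate $\Omega$. With $U(a)=e^{ia\cdot P}$, the algebras $M_a=U(a)MU(a)^*$ satisfy $M_a\subset M$ for all $a\in\R^n_+=[0,\infty)^n$.}
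\medskip

The algebras $M_a$ are defined for all $a\in\R^n$. Any of them can serve as $M$, so the origin may be shifted freely. Borchers' theorem~\cite{Borchers} gives
\begin{equation}
\Delta^{-it}U(a)\Delta^{it}=U(e^{2\pi t}a)~,\qquad JU(a)J=U(-a)~.
\label{eq-borchers}
\end{equation}

In field theory, $M_a$ is the algebra outside the cut $V_0+\sum a_jf_j$ of a null plane, $\Omega$ is the vacuum, and
\begin{equation}
P_j=\int dy\,f_j(y)\int d\lambda\,T_{kk}(\lambda,y)~.
\end{equation}
That these operators commute and translate the cuts was argued for general theories in~\cite{CTT}. A rigorous construction for the free scalar is in~\cite{MTW}. The case $n=1$ of (H) is the half-sided modular structure assumed in the algebraic proofs of the QNEC.

\subsection{Relative Entropy and R\'enyi Divergences}
\label{sec-div}

We use Haagerup's spaces $L^r=L^r(M)$, in which densities, their powers, the trace $\tr$ and H\"older's inequality behave as they do for matrices~\cite{Terp}. We identify $\cH$ with $L^2$. Then $M$ acts from the left, $M'$ acts from the right, $J$ is the adjoint, and $\Omega=\sigma^{1/2}$, where $\sigma\in L^1$ is the vacuum density.

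Let $1<p<\infty$. The sandwiched R\'enyi divergence between a state with density $\rho$ and the vacuum is~\cite{BST,Jencova}
\begin{equation}
D_p=\frac{\log\tr h^p}{p-1}\qquad\text{if}\qquad
\rho=\sigma^{\frac{p-1}{2p}}\,h\,\sigma^{\frac{p-1}{2p}}~,\quad h\in L^p_+~.
\label{eq-Dp}
\end{equation}
It is $+\infty$ if no such $h$ exists. We let $D_1=D$ be Araki's relative entropy, and $D_\infty=\sup_pD_p$ the max-relative entropy.

The following properties are standard~\cite{OP,BST,Jencova}. Each $D_p$ is non-negative, lower semicontinuous in the state, and non-increasing under restriction to a subalgebra. It is non-decreasing in $p$, and $D_p\to D$ as $p\to1$ provided that $D_p$ is finite for some $p>1$. The relative entropy is convex in the state.

Given a normal state on $B(\cH)$, we write $D_p(a)$ for its divergence from the vacuum on $M_a$. This function is non-increasing in each $a_j$.

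\subsection{Known Inequalities}

The QNEC and its R\'enyi version state that $D_p(a+tv)$ is convex in $t$ whenever $v\in\R^n_+$~\cite{F1,F2}. The cuts along such a line are nested. Strong subadditivity, together with the Markov property of the vacuum, gives $H_{jl}\geq0$ for disjoint profiles~\cite{BFLW,CTT}.

To translate these statements into the language of energy, write $H_{fg}$ for the second derivative of $D$ along profiles $f$ and $g$. The local form of the vacuum modular Hamiltonian gives
\begin{equation}
H_{fg}=2\pi\int dy\,f(y)g(y)\,\langle T_{kk}\rangle-\partial_f\partial_gS_\text{out}~,
\label{eq-Hphys}
\end{equation}
where $S_\text{out}$ is the vacuum-subtracted entropy outside the cut. We use Eq.~\eqref{eq-Hphys} only for interpretation.

The known inequalities do not imply convexity between cuts that cross. For example, the function
\begin{equation}
(1-a_1)_+^2\,(1-a_2)_+^2
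\label{eq-example}
\end{equation}
is non-negative and non-increasing, and all its second derivatives are non-negative. Yet it vanishes at $(1,0)$ and $(0,1)$ and is positive at their midpoint.

\section{Matrix QNEC and Convexity}
\label{sec-results}

In this section we state the two theorems. Both assume only (H).

\subsection{Matrix Quantum Null Energy Condition}

\noindent{\bf Theorem 1.} {\em For a real symmetric $n\times n$ matrix $C$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\sum C_{jl}P_jP_l\geq0$, that is, $E^TCE\geq0$ for every $E$ in the joint spectrum of the $P_j$.
\item[(ii)] In every normal state,
\begin{equation}
\sum_{j,l}C_{jl}\,\partial_j\partial_lD(a)\geq0
\label{eq-mqnec}
\end{equation}
as a distribution on the interior of the set where $D(a)$ is finite.
\end{enumerate}}

The operator $P_1^2$ gives the QNEC, and $P_1P_2$ gives the off-diagonal inequality. The operator $(v\cdot P)^2$, with $v$ of arbitrary signs, shows that the Hessian is positive semidefinite.

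Eq.~\eqref{eq-mqnec} also holds pointwise wherever $D$ has a second-order Taylor expansion. To see this, subtract the affine part at that point and rescale. The rescaled functions converge locally uniformly to $\frac12a^THa$, and the inequality passes to the limit. A convex function has such an expansion almost everywhere, by Alexandrov's theorem.

The joint spectrum lies in $\R^n_+$. Hence (i) holds for every {\em copositive} matrix, meaning one with $E^TCE\geq0$ on all of $\R^n_+$. The copositive and completely positive cones are dual~\cite{HN}. It follows that {\em the Hessian of the relative entropy is a completely positive matrix}.

\subsection{Convexity for Crossing Cuts}

\noindent{\bf Theorem 2.} {\em For every normal state, every $p\in[1,\infty]$, all $a,a'\in\R^n$ and all $t\in(0,1)$,}
\begin{equation}
D_p\big((1-t)a+ta'\big)\leq(1-t)\,D_p(a)+t\,D_p(a')~.
\label{eq-convex}
\end{equation}

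On the null plane this applies to any two cuts whose difference is a difference of two admissible non-negative profiles. In particular, it rules out Eq.~\eqref{eq-example}.

The theorem does not assume that the divergence is finite on an algebra containing both $M_a$ and $M_{a'}$. Finiteness on the intermediate cuts is part of the conclusion. The restriction to $p\geq1$ is needed, since convexity can fail for $p<1$ even on nested cuts~\cite{MRS}.

\section{Implications}
\label{sec-impl}

In this section we derive three consequences that do not follow from Eq.~\eqref{eq-entry}. Second derivatives are taken at points where they exist.

\subsection{A Remainder Term for the QNEC}
\label{sec-remainder}

Let $f,g\geq0$ have disjoint supports, and let $D[V]$ be finite. Define
\begin{align}
\mathcal Q_f&=D[V]-2D[V+f]+D[V+2f]~,\\
I&=D[V]+D[V+f+g]-D[V+f]-D[V+g]~.
\end{align}
The QNEC says that $\mathcal Q_f\geq0$. The quantity $I$ is the conditional mutual information between the two strips swept out by $f$ and $g$, given the region beyond both. Strong subadditivity says that $I\geq0$. Applying Theorem~2 to the crossing cuts $V+2f$ and $V+2g$ gives
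\begin{equation}
\mathcal Q_f+\mathcal Q_g\geq2I~.
\end{equation}
Thus correlations between different generators keep the QNEC away from saturation.

Infinitesimally, positive semidefiniteness gives $H_{ff}H_{gg}\geq H_{fg}^2$ for any two profiles. If $H_{gg}>0$, then
\begin{equation}
2\pi\int dy\,f^2\,\langle T_{kk}\rangle\;\geq\;\partial_f^2S_\text{out}+\frac{H_{fg}^2}{H_{gg}}~.
\label{eq-remainder}
\end{equation}
If the QNEC is saturated along $f$, then $H_{fg}$ vanishes for every $g$.

Now hold $g$ fixed, and let $f$ be a bump of unit height and small area $\mathcal A=\int f$. The slack in the QNEC per unit area obeys
\begin{equation}
\frac{H_{ff}}{\mathcal A}\;\geq\;\mathcal A\,\frac{(H_{fg}/\mathcal A)^2}{H_{gg}}~.
\label{eq-rate}
\end{equation}
The ratio $H_{fg}/\mathcal A$ is the average of $\partial_g\,\delta D/\delta V(y)$ over the bump. Suppose that, for some $g$, this ratio has a nonzero limit as the bump shrinks. Then the slack cannot vanish faster than $\mathcal A$.

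\subsection{A Five-Party Inequality}

Take five profiles, with indices read modulo five. Horn's quadratic form~\cite{HN} is
\begin{multline}
\Big(\sum_jE_j\Big)^2-4\sum_jE_jE_{j+1}\\
=(E_1-E_2+E_3-E_4+E_5)^2+4E_1E_4+4E_5(E_2-E_1)~.
\end{multline}
It is copositive, because by cyclic symmetry we may take $E_1$ to be the smallest component. Theorem~1 therefore gives
\begin{equation}
\sum_{j,l=1}^5H_{jl}\;\geq\;4\sum_{j=1}^5H_{j,j+1}~.
\label{eq-horn}
\end{equation}
The left side is the slack in the QNEC for the total profile $\sum f_j$. For disjoint profiles, the right side is a sum of infinitesimal conditional mutual informations.

This inequality is independent of Eq.~\eqref{eq-entry} and convexity taken together. Consider the matrix with $H_{jj}=1$, $H_{j,j\pm1}=3/5$, and all other entries zero. Its entries are non-negative, and its eigenvalues $1+\frac65\cos(2\pi l/5)$ are positive. But for this matrix the left side of Eq.~\eqref{eq-horn} is $11$ and the right side is $12$.

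\subsection{A Two-Sided Quantum Bousso Bound}

Here we take as an input the leading semiclassical relation on a perturbed Killing horizon~\cite{Wall11},
\begin{equation}
S_\text{gen}[V]=\ell[V]-D[V]~.
\label{eq-sgen}
\end{equation}
The affine functional $\ell$ contains the integration constants of the linearized Raychaudhuri equation. It is constant on the event horizon.

By Theorem~2, $S_\text{gen}$ is concave at this order, so it lies below its tangent planes:
\begin{equation}
S_\text{gen}[V']\leq S_\text{gen}[V]+\frac1{4G_N}\int dy\,\Theta[V;y]\,\big(V'(y)-V(y)\big)~.
\end{equation}
Here $dy$ is the background area element. In particular,
\begin{equation}
\Theta[V;y]\,\big(V'(y)-V(y)\big)\leq0\ \text{ for all }y
\quad\Longrightarrow\quad S_\text{gen}[V']\leq S_\text{gen}[V]~.
\label{eq-twosided}
\end{equation}
The quantum Bousso bound of BFLW is the case $V'\geq V$. In Eq.~\eqref{eq-twosided}, each generator may be followed in whichever direction is initially nonexpanding.

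As a special case, a cut with $\Theta=0$ everywhere maximizes $S_\text{gen}$ among all cuts. Eq.~\eqref{eq-qfc} alone would allow it to be a saddle point.

\section{Proof of the Theorems}
\label{sec-proof}

In this section we prove Theorem~2 and the implication (i)$\Rightarrow$(ii) for a dense class of smooth states. Appendix~\ref{app} extends both to all states. The implication (ii)$\Rightarrow$(i) is proved in Sec.~\ref{sec-converse}.

\subsection{Tools and Smooth States}

We use the following published results.
\begin{enumerate}
\item[(T1)] For $1<r<\infty$, the space $L^r$ is uniformly convex and uniformly smooth~\cite{Kosaki84}. Hence $\|\cdot\|_r^r$ is continuously differentiable. Its derivative at $h\geq0$ is $r\operatorname{Re}\tr(h^{r-1}\,\cdot\,)$.

\item[(T2)] Let $\rho_j\in L^1_+$ and $m_j\in M$. Then $\tr(m_1\rho_1^{w_1}\cdots m_k\rho_k^{w_k})$ is bounded and continuous on $\{\sum w_j=1,\ \operatorname{Re}w_j\geq0\}$, and holomorphic in the interior~\cite[App.~A]{AM}.

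\item[(T3)] For faithful $\rho\in L^1_+$, the modular operator $\Delta_\rho$ of $\rho$ relative to $\sigma$ acts by $\Delta_\rho^{it}\eta=\rho^{it}\eta\,\sigma^{-it}$. For $0\leq r\leq\frac12$, the set $M\Omega$ is a core for $\Delta_\rho^r$, and $\Delta_\rho^r\,m\Omega=\rho^rm\,\sigma^{1/2-r}$~\cite{Terp}.

\item[(T4)] For $\rho\in L^1_+$ and invertible $m\in M_+$, the quantity $\tr(m^r\rho^rm^r)^{1/r}$ is non-decreasing in $r\in(0,1]$. This is the Araki--Lieb--Thirring inequality~\cite{Kosaki92}.

\item[(T5)] Let $\tau$ be a normal unital $*$-endomorphism of $M$ that preserves $\omega$, and let $1\leq r<\infty$. Then $\sigma^{1/2r}m\,\sigma^{1/2r}\mapsto\sigma^{1/2r}\tau(m)\,\sigma^{1/2r}$ is a densely defined contraction on $L^r$~\cite[Thm.~5.1]{HJX}.

\item[(T6)] A continuous function $f$ on an interval is convex if, at every interior point $c$, $\liminf_{t\to0}\,[f(c+t)+f(c-t)-2f(c)]/t^2\geq0$~\cite[Ch.~I, \S10]{Zygmund}.
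\end{enumerate}
Exponents such as $1/2r$ mean $1/(2r)$. Inner products are antilinear in the first slot.

For $m\in M$, write $m_a=U(a)mU(a)^*$. If $a\in\R^n_+$ and $0\leq r\leq\frac12$, then
\begin{equation}
\Delta^r\,m_a\Omega=\exp\!\big(ie^{2\pi ir}a\cdot P\big)\,\Delta^r\,m\Omega~.
\label{eq-rotate}
\end{equation}
Indeed, both sides are continuous on the strip $0\leq\operatorname{Re}r\leq\frac12$ and holomorphic inside it. They agree for imaginary $r$ by Eq.~\eqref{eq-borchers}.

We call a state {\em smooth} if its density on $M$ is $\sigma^{1/2}x\,\sigma^{1/2}$, where $x\in M$ is positive and invertible, $\omega(x)=1$, and $a\mapsto x_a$ is $C^\infty$ in norm. Such a state is represented by the vector $\Psi=Jx^{1/2}\Omega$. Its divergence on $M_a$ equals that of $U(-a)\Psi=Jx_a^{1/2}\Omega$ on $M$. Hence, for $a\in\R^n_+$ and $1<p<\infty$,
\begin{equation}
Q(a)\equiv e^{(p-1)D_p(a)}=\tr h(a)^p~,\qquad h(a)=\iota(x_a)~,\qquad
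\iota(m)\equiv\sigma^{1/2p}m\,\sigma^{1/2p}~.
\end{equation}
The map $a\mapsto h(a)\in L^p$ is smooth, and $0\leq D_p(a)\leq\log\|x\|$.

We will expand around an arbitrary point of the open orthant. Replacing $x$ by its translate, we may call this point $a=0$. Then $x_a\in M$ for all small $a$ of either sign. We write $h=h(0)$ and define
\begin{equation}
q=e^{i\pi/p}~,\qquad \zeta=-iq=e^{i\phi}~,\qquad
\phi=\frac\pi p-\frac\pi2~,\qquad s=\operatorname{Re}\zeta=\sin\frac\pi p~.
\end{equation}
Note that $|\phi|<\pi/2$.

\subsection{An Inner Generator for Shape Deformations}

Take the polar decomposition $x^{1/2}\sigma^{1/2p}=u\,h^{1/2}$. Here $u\in M$ is unitary and $h$ is faithful, because $x$ is invertible and $\sigma$ is faithful. Then
\begin{equation}
\partial_jh=h^{1/2}y_jh^{1/2}~,\qquad y_j=u^*x^{-1/2}(\partial_jx)\,x^{-1/2}u\in M~.
\label{eq-y}
\end{equation}
Define bounded self-adjoint elements of $M$ by
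\begin{equation}
b_j=-\int_{-\infty}^\infty dt\,\frac{e^{2\phi t}}{2\cosh\pi t}\;h^{it}y_jh^{-it}~.
\label{eq-b}
\end{equation}
The integral converges because $|2\phi|<\pi$, and $\|b_j\|\leq\|y_j\|/2s$.

Suppose that $F$ is continuous on $0\leq\operatorname{Re}w\leq1$, holomorphic inside, and $O(e^{c|w|})$ for some $c<\pi$. The residue theorem applied to $F(w)/\cos\pi w$ gives
\begin{equation}
F(\tfrac12)=\int dt\,\frac{F(it)+F(1+it)}{2\cosh\pi t}~.
\label{eq-poisson}
\end{equation}
By (T2) we may apply this to $e^{-2i\phi(w-1/2)}h^wy_jh^{1-w}$, paired with any element of the dual of $L^p$. The result is
\begin{equation}
\partial_jh=-\zeta\,b_jh-\bar\zeta\,hb_j~.
\label{eq-first}
\end{equation}
To first order, then, the deformation is generated by an element of $M$.

We also need a Hilbert space version of this relation. Let
\begin{equation}
B=\Delta^{1/2p}~,\qquad A=(\Delta_{h^p})^{1/p}~.
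\end{equation}
By (T3), the closed operators $x^{1/2}B$ and $uA^{1/2}$ agree on the common core $M\Omega$. Therefore
\begin{equation}
x^{1/2}B=uA^{1/2}~,\qquad A=BxB~,
\label{eq-A}
\end{equation}
where $BxB$ denotes the operator of the closed form $\langle B\eta',xB\eta\rangle$. Conjugation by $A^{it}$ acts on $M$ as conjugation by $h^{it}$. For $\eta,\eta'\in\Dom A$, apply Eq.~\eqref{eq-poisson} to $e^{-2i\phi(w-1/2)}\langle A^{\bar w}\eta',y_jA^{1-w}\eta\rangle$. This gives
\begin{equation}
\langle A^{1/2}\eta',y_jA^{1/2}\eta\rangle
=iq\,\langle\eta',b_jA\eta\rangle-i\bar q\,\langle A\eta',b_j\eta\rangle~.
\label{eq-firstH}
\end{equation}

\subsection{A Ward Identity at Real R\'enyi Order}
\label{sec-ward}

In this subsection we fix $j$, drop it from the notation, and write a dot for $\partial_j$. We will show that the self-adjoint operator $R=P-b$ obeys a Borchers relation with $A$:
\begin{equation}
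R\,A^{it}=e^{2\pi t/p}A^{it}R~.
\label{eq-eigen}
\end{equation}

For bounded $S,S',S''$, an equation $PS=S'P+S''$ will mean that $S$ preserves $\Dom P$ and that the equation holds there. Since $P$ is self-adjoint, this is equivalent to
\[
\langle P\eta',S\eta\rangle=\langle\eta',S'P\eta\rangle+\langle\eta',S''\eta\rangle
\qquad\text{for all }\eta,\eta'\in\Dom P~.
\]
Such equations therefore survive weak limits and integrals. The same convention applies to $R$. Smoothness of $x$ gives $Px=xP-i\dot x$.

\paragraph{Step 1: the vacuum.} Fix $\lambda>0$. For $0\leq r\leq1$, define the bounded operator $G_r=(qB^2)^r(qB^2+\lambda)^{-1}$, using principal powers. Eq.~\eqref{eq-borchers} is equivalent to $P(qB^2)^{it}=(\bar qB^2)^{it}P$. For $0<r<1$ and $|\arg w|<\pi$, we have the absolutely convergent representation
\begin{equation}
\frac{w^r}{w+\lambda}=\lambda^{r-1}\int dt\,\frac{(w/\lambda)^{it}}{2\sin\pi(r-it)}~.
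\end{equation}
Since $\arg q=\pi/p<\pi$, we conclude that
\begin{equation}
PG_r=G_r^*P~.
\label{eq-vac}
\end{equation}
The cases $r=0,1$ follow by taking bounded strong limits.

\paragraph{Step 2: the excited state.} Let $\tilde x=x-1$. For $0\leq\theta\leq1$, define
\begin{equation}
G(\theta)=\big(qB(1+\theta\tilde x)B+\lambda\big)^{-1}~,\qquad K(\theta)=q^{1/2}B\,G(\theta)~.
\end{equation}
Give $\Dom B$ its graph norm. The operator being inverted is a bounded map from $\Dom B$ to its dual, and it is affine in $\theta$. After multiplication by $\bar q^{1/2}$ it is coercive, since $\cos(\pi/2p)>0$ and $1+\theta\tilde x$ is positive and invertible. By the Lax--Milgram lemma it has a bounded inverse for each $\theta$. Hence $G(\theta)$ and $K(\theta)$ are bounded operators on $\cH$, real-analytic in $\theta\in[0,1]$.

For small $\theta$ they are given by the Neumann series
\begin{equation}
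\begin{split}
G(\theta)&=G_0+\sum_{l\geq1}(-\theta)^l\,G_{1/2}\,\tilde x\,(G_1\tilde x)^{l-1}G_{1/2}~,\\
K(\theta)&=\sum_{l\geq0}(-\theta)^l\,(G_1\tilde x)^lG_{1/2}~.
\end{split}
\label{eq-neumann}
\end{equation}
Move $P$ from left to right through each term of $G(\theta)$. By Eq.~\eqref{eq-vac}, every $G_r$ that it passes becomes $G_r^*$. Every $\tilde x$ that it passes leaves behind a term in which that $\tilde x$ is replaced by $-i\dot x$. The factors to the left of this insertion sum to $K(\theta)^*$, and those to the right sum to $K(\theta)$. Thus
\begin{equation}
PG(\theta)=G(\theta)^*P+i\theta\,K(\theta)^*\,\dot x\,K(\theta)~.
\label{eq-resolvent}
\end{equation}
Matrix elements of both sides are real-analytic in $\theta$, so the equation also holds at $\theta=1$.

\paragraph{Step 3: the Borchers relation.} At $\theta=1$ we have $G=(qA+\lambda)^{-1}$. Eqs.~\eqref{eq-y} and \eqref{eq-A} give $K^*\dot xK=(A^{1/2}G)^*y\,(A^{1/2}G)$. Using Eq.~\eqref{eq-firstH} and $qAG=1-\lambda G$, we find
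\begin{equation}
K^*\dot xK=iG^*b\,(1-\lambda G)-i(1-\lambda G^*)\,bG=i\,(G^*b-bG)~.
\end{equation}
Eq.~\eqref{eq-resolvent} now reads $RG=G^*R$. It follows that $R(G-\lambda G^2)=(G-\lambda G^2)^*R$ for all $\lambda>0$. Integrate this over $\lambda$, using
\begin{equation}
\int_0^\infty d\lambda\,\lambda^{it}\frac{w}{(w+\lambda)^2}=\frac{\pi t}{\sinh\pi t}\,w^{it}~.
\end{equation}
The integral of the absolute value is a finite constant on each ray $\arg w=\pm\pi/p$, so Fubini's theorem applies to the spectral integrals. We obtain $R(qA)^{it}=(\bar qA)^{it}R$, which is Eq.~\eqref{eq-eigen}.

\paragraph{Step 4: two consequences.} Let $m\in M$ have norm-differentiable translates. Differentiating Eq.~\eqref{eq-rotate} in $a_j$ at $r=1/2p$ shows that $Bm\Omega\in\Dom P$, with $-\zeta PBm\Omega=B\dot m\Omega$. Take the matrix element of Eq.~\eqref{eq-eigen} between $\Omega$ and $Bm\Omega$, and use $R\Omega=-b\Omega$. For $w=it$ this gives
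\begin{equation}
\langle\Omega,A^wB\dot m\Omega\rangle
=-\zeta\,\langle\Omega,A^wbBm\Omega\rangle+\zeta e^{2\pi iw/p}\,\langle\Omega,bA^wBm\Omega\rangle~.
\end{equation}
By (T3), each of the three matrix elements has the form
\begin{equation}
\langle\Omega,m_1A^wm_2Bm_3\Omega\rangle
=\tr\big(m_1h^wm_2\,\sigma^{1/2p}m_3\,\sigma^{1-1/2p-w/p}\big)~.
\end{equation}
By (T2), the identity between these traces continues to the strip $0\leq\operatorname{Re}w\leq p-\frac12$. At $w=p-1$, the last power of $\sigma$ is $1/2p$, and $\zeta e^{2\pi iw/p}=-\bar\zeta$. We arrive at the Ward identity
\begin{equation}
\tr\big[h^{p-1}\iota(\dot m)\big]
=-\tr\big[h^{p-1}\big(\zeta\,b\,\iota(m)+\bar\zeta\,\iota(m)\,b\big)\big]~.
\label{eq-ward}
\end{equation}

For the second consequence, apply Eq.~\eqref{eq-eigen} to $\Omega$. For $\eta'\in\Dom P$ and $w=it$,
\begin{equation}
\langle R\eta',A^w\Omega\rangle=-e^{-2\pi iw/p}\,\langle\eta',A^wb\Omega\rangle~.
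\end{equation}
Both sides continue to $w=p/2$, since $M\Omega\subset\Dom A^{p/2}$. Let $\xi=h^{p/2}\in\cH$. By (T3) we get $\langle R\eta',\xi\rangle=\langle\eta',\xi b\rangle$. Hence $\xi\in\Dom P$ and, restoring the index,
\begin{equation}
P_j\,\xi=b_j\xi+\xi b_j~.
\label{eq-Pxi}
\end{equation}

\subsection{Proof of Convexity}

Let $v\in\R^n$ have arbitrary signs, and set $b=\sum v_jb_j$ and $y=\sum v_jy_j$. Eqs.~\eqref{eq-first}, \eqref{eq-ward} and \eqref{eq-Pxi} are linear in the direction of the deformation, so they hold along $v$. Positivity of the generator is no longer needed.

We compare the true path $h(tv)$ with the inner path
\begin{equation}
\tilde h(t)=e^{-t\zeta b}\,h\,e^{-t\bar\zeta b}~.
\end{equation}
By Eq.~\eqref{eq-first}, the two paths have the same first derivative $h'$ at $t=0$. The second derivative of the inner path is $\tilde h''=-\zeta bh'-\bar\zeta h'b$. The Ward identity with $m=\sum v_j\partial_jx$ therefore says that
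\begin{equation}
\tr\big[h^{p-1}(h''-\tilde h'')\big]=0~.
\end{equation}
The two paths differ by $\frac12t^2(h''-\tilde h'')+o(t^2)$. By (T1), the $p$th powers of their norms differ by $o(t^2)$. The imaginary part of $\zeta$ contributes only a unitary conjugation, so
\begin{equation}
Q(tv)=\tilde Q(t)+o(t^2)~,\qquad
\tilde Q(t)=\tr\big(e^{-tsb}\,h\,e^{-tsb}\big)^p=\big\|e^{-tsb}h^{1/2}\big\|_{2p}^{2p}~.
\label{eq-compare}
\end{equation}

The map $w\mapsto e^{-wsb}h^{1/2}$ is entire with values in $L^{2p}$, and its norm depends only on $\operatorname{Re}w$. By the three-lines theorem, $\log\tilde Q$ is convex. Eq.~\eqref{eq-compare} then shows that $\log Q$ satisfies the condition in (T6). This holds at every point of the open orthant and in every direction.

Thus $D_p$ is convex on the open orthant, and by continuity on $\R^n_+$. Letting $p\to1$ gives the same statement for $D$.

\subsection{Proof of the Matrix Inequality}
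\label{sec-matrix}

Now let $1<p\leq2$. Apply (T4) with $\rho=h^p$ and $m=e^{-ptsb}$, at the three values $r=\frac12,\frac1p,1$:
\begin{equation}
\langle\xi,e^{-pts(b+JbJ)}\xi\rangle\;\leq\;\tilde Q(t)\;\leq\;\langle\xi,e^{-2ptsb}\xi\rangle~.
\label{eq-sandwich}
\end{equation}
All three functions agree at $t=0$. The second derivative of the lower bound there is $p^2s^2\|b\xi+\xi b\|^2$. That of the upper bound is
\begin{equation}
4p^2s^2\|b\xi\|^2=p^2s^2\big(\|b\xi+\xi b\|^2+\|b\xi-\xi b\|^2\big)~.
\end{equation}

The norm of $b$ may diverge as $p\to1$, but the commutator term stays bounded. To see this, let $L$ be the logarithm of the modular operator of $\xi$. Eq.~\eqref{eq-b} gives
\begin{equation}
b\xi=-\frac1{2\cosh(L/2p-i\phi)}\,y\xi~,\qquad \xi b=e^{L/2}\,b\xi~.
\end{equation}
For real $L$ and $p\leq2$,
\begin{equation}
\left|\frac{1-e^{L/2}}{2\cosh(L/2p-i\phi)}\right|
\leq e^{L/4}\left|\frac{\sinh(L/4)}{\sinh(L/2p)}\right|\leq e^{L/4}~.
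\end{equation}
It follows that
\begin{equation}
\|b\xi-\xi b\|^2\leq\|e^{L/4}y\xi\|^2\leq\|y\|^2\|\xi\|^2\leq\kappa\,|v|^2~,
\end{equation}
where $\kappa=\|x\|^2\|x^{-1}\|^2\sum_j\|\partial_jx\|^2$. This constant is independent of $p$ and of the point around which we expand.

By Eq.~\eqref{eq-Pxi}, $\|b\xi+\xi b\|^2=v^T\Gamma v$, where
\begin{equation}
\Gamma_{jl}=\langle P_j\xi,P_l\xi\rangle=\int d\mu(E)\,E_jE_l~.
\end{equation}
Here $\mu$ is the joint spectral measure of the $P_j$ in the vector $\xi$. By Eqs.~\eqref{eq-compare} and \eqref{eq-sandwich}, every limit point of the symmetric second difference quotient of $Q$ along $v$ lies between $p^2s^2\,v^T\Gamma v$ and $p^2s^2(v^T\Gamma v+\kappa|v|^2)$.

At fixed $p$, the matrix $\Gamma$ is bounded over the orthant, because $\|b_j\|\leq\|y_j\|/2s$. By (T6), $Q$ is convex and $Q-\Lambda|a|^2$ is concave for some constant $\Lambda$. Such a function has a locally Lipschitz gradient. Its distributional Hessian is therefore its pointwise Hessian, which exists almost everywhere. We conclude that
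\begin{equation}
\partial_j\partial_lQ=p^2s^2\,(\Gamma_{jl}+Z_{jl})~,\qquad 0\leq Z\leq\kappa\,\mathbf 1~,
\label{eq-hess}
\end{equation}
where the bounds on $Z$ hold in the sense of quadratic forms.

Assume (i). Then $\sum C_{jl}\Gamma_{jl}\geq0$, and so
\begin{equation}
\sum_{j,l}C_{jl}\,\partial_j\partial_l\,\frac{Q-1}{p-1}\;\geq\;-\frac{p^2\sin^2(\pi/p)}{p-1}\,\kappa\,\|C\|_1~,
\end{equation}
where $\|C\|_1$ is the trace norm. As $p\to1$, the right side tends to zero, and $(Q-1)/(p-1)$ tends to $D$ pointwise and boundedly. This proves Eq.~\eqref{eq-mqnec} on the open orthant for smooth states.

The same limit gives a formula for the Hessian of a smooth state, valid in the sense of distributions:
\begin{equation}
H_{jl}(a)=\pi^2\lim_{p\to1^+}(p-1)\,\big\langle P_j\,h(a)^{p/2},\,P_l\,h(a)^{p/2}\big\rangle~.
\label{eq-formula}
\end{equation}

\subsection{Proof of the Converse}
\label{sec-converse}

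We now assume (ii) and test it on states near the vacuum. Let $x=1+\epsilon m$, where $m\in M$ is self-adjoint and $\omega(m)=0$. Eqs.~\eqref{eq-A} and \eqref{eq-neumann} remain valid if we put $B=\Delta^{1/2}$ and replace $q$ by $1$. Then $A$ is the relative modular operator of the state, and $\langle\Omega,A\Omega\rangle=1$. Hence
\begin{equation}
D=\langle\Omega,A\log A\,\Omega\rangle
=\int_0^\infty d\lambda\,\Big(\lambda\,\langle\Omega,(A+\lambda)^{-1}\Omega\rangle-\frac\lambda{1+\lambda}\Big)~.
\end{equation}

Insert the Neumann series, in which now $G_1=\Delta/(\Delta+\lambda)$ lies between $0$ and $1$. The terms of order $\epsilon^0$ and $\epsilon^1$ in the integrand vanish. The coefficient of $\epsilon^2$ is $\lambda(1+\lambda)^{-2}\langle m\Omega,G_1m\Omega\rangle$. The coefficient of $\epsilon^l$ is at most $\|m\|^{l-2}$ times this in absolute value.

Replace $m$ by $m_a$ and use Eq.~\eqref{eq-rotate} with $r=\frac14$. Uniformly on $\R^n_+$, we find
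\begin{equation}
\lim_{\epsilon\to0}\frac{D(a)}{\epsilon^2}=\mathcal N_\chi(a)\equiv
\big\langle e^{-a\cdot P}\chi,\;\beta(\Delta)\,e^{-a\cdot P}\chi\big\rangle~,
\qquad\chi=\Delta^{1/4}m\Omega~,
\end{equation}
where
\begin{equation}
\beta(w)=\int_0^\infty d\lambda\,\frac{\lambda}{(1+\lambda)^2}\,\frac{\sqrt w}{w+\lambda}~,\qquad 0<\beta\leq\frac\pi4~.
\end{equation}
These vectors $\chi$ are dense among the vectors that satisfy $J\chi=\chi$ and $\chi\perp\Omega$. So (ii) implies $\sum C_{jl}\partial_j\partial_l\mathcal N_\chi\geq0$ for all such vectors. This holds pointwise on the open orthant, where $\mathcal N_\chi$ is smooth.

Let $P_\Sigma=\sum P_j$, and define $\hat P_j=P_j/P_\Sigma$, with $\hat P_j=0$ on $\ker P_\Sigma$. Modular flow rescales all the $P_j$ by the same factor, and $J$ leaves them fixed. The bounded operators $\hat P_j$ therefore commute with $\Delta$, with $J$, and with every $P_l$.

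Suppose that (i) fails. Then $\hat C=\sum C_{jl}\hat P_j\hat P_l$ has a nonzero spectral subspace for $(-\infty,0)$. This subspace is invariant under $J$ and orthogonal to $\ker P_\Sigma$. Choose a vector $\chi=J\chi\neq0$ in it, and let $\chi'=(-\hat C)^{1/2}\chi\neq0$. Commuting the $\hat P_j$ through $\beta(\Delta)$ gives
\begin{equation}
0\leq\sum_{j,l}C_{jl}\,\partial_j\partial_l\,\mathcal N_\chi=-\Big(\sum_j\partial_j\Big)^2\mathcal N_{\chi'}~.
\end{equation}
Thus $\mathcal N_{\chi'}(t,\dots,t)$ is concave and strictly positive for $t>0$, so it is non-decreasing. But it tends to zero as $t\to\infty$, because $\chi'\perp\ker P_\Sigma$. This contradiction proves (i).

\section{Relationship to Earlier Work}
\label{sec-other}

In this section we compare our results with the closest earlier ones and identify the ingredients that were already known.

\subsection{QNEC and R\'enyi QNEC for Nested Cuts}

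The algebraic proofs of the QNEC~\cite{CF,HL,F1} rest on Wall's variational formula for the first derivative~\cite{WallAnt}. They compare infima over nested commutants, a comparison that is not available for crossing cuts. The R\'enyi QNEC was conjectured by Lashkari~\cite{Lashkari}. It was proved for free bosons in~\cite{MRS}, at integer order in~\cite{KR1}, and in general in~\cite{F2}.

The case $n=1$ of Theorem~2 is thus due to these authors. Ref.~\cite{F1} also proves differentiability along nested families and treats reference weights. We do not address these questions.

The treatment of translations as a holomorphic semigroup on $L^p$ was developed by Kibe and Roy~\cite{KR1}. Eq.~\eqref{eq-ward} plays the role, at real order, of their cyclic Ward identity. The combination of the factor $\sin(\pi/p)$ with H\"older's inequality occurs in Faulkner's proof~\cite{F2}, as does the analytic family of contractions that we use in Appendix~\ref{app-p}. Resolvents of relative modular operators were applied to the QNEC by Hollands and Longo~\cite{HL}.

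As a check, Eqs.~\eqref{eq-first} and \eqref{eq-Pxi} give
\begin{equation}
-\partial_jD_p=\frac{p\sin(\pi/p)}{p-1}\,\frac{\langle\xi,P_j\xi\rangle}{\langle\xi,\xi\rangle}~,
\end{equation}
which agrees with the first-derivative formula of~\cite{KR1,F2}. The steps that take us beyond nested cuts are the inner comparison, Eq.~\eqref{eq-compare}, and the uniform estimate, Eq.~\eqref{eq-hess}.

\subsection{Off-diagonal R\'enyi Focussing}

Kibe and Roy showed that the off-diagonal part of Eq.~\eqref{eq-entry} fails for R\'enyi divergences~\cite{KR2}. Theorem~2 supplies a replacement: the Hessian of $D_p$ may have negative entries, but it has no negative eigenvalue.

At $p=2$ this is immediate from the known fact that translations act on $L^2$ as $e^{-a\cdot P}$~\cite{Lashkari,KR1}. The Hessian is then a covariance matrix.

\subsection{Energy Correlators}

Balakrishnan, Chandrasekaran, Faulkner, Levine and Shahbazi-Moghaddam related second shape variations in near-vacuum states to products of two averaged null energy operators~\cite{BCFLS}. This is the closest antecedent of Theorem~1. Eq.~\eqref{eq-formula} is a relation of the same kind that requires no expansion around the vacuum.

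That work and~\cite{LLS} argue that the contact term in the Hessian vanishes in interacting theories above two dimensions. This is consistent with Eq.~\eqref{eq-remainder}, which bounds the full second derivative along a profile of finite width.

\subsection{Quantum Focussing and Restricted Quantum Focussing}

Chandrasekaran and Flanagan have derived focussing for nested cuts in perturbative quantum gravity~\cite{ChF}. Beyond that regime, counterexamples to Eq.~\eqref{eq-qfc} have been reported~\cite{FKRST,Subleading}. The restricted QFC, which imposes focussing only where $\Theta=0$, has been proposed in its place~\cite{rQFC}. We make no claim about either conjecture beyond the order at which Eq.~\eqref{eq-sgen} holds.

Franken, Kaya, Rondeau, Shahbazi-Moghaddam and Tran used the restricted QFC to make a prediction about conformal field theories~\cite{FKRST}. In a class of near-vacuum states with $\delta S_\text{out}/\delta V\neq0$, the QNEC should not approach saturation faster than the area of the deformation. Eq.~\eqref{eq-rate} yields the same exponent from field theory alone, without conformal symmetry or a near-vacuum expansion.

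Our genericity condition differs from theirs: we require $\delta D/\delta V(y)$ to vary with the cut. Our coefficient also depends on the state. The sharper bound on which they speculate, in terms of $(\delta S_\text{out}/\delta V)^2$, is not established here.

\appendix

\section{Extension to General States}
\label{app}

Fix $1\leq p<\infty$. Every normal state on $M$ is represented by a vector in $\cH$. For $\Psi\neq0$, let $\cD_p(\Psi)$ be the divergence on $M$ of the normalized vector. Then $D_p(a)=\cD_p(U(-a)\Psi)$ for $a\in\R^n_+$.

\subsection{Reduction to Two Approximation Lemmas}

First let $\Psi$ be a unit vector in $M'\Omega$. Its density is $\sigma^{1/2}x\,\sigma^{1/2}$ with $x\in M_+$. Let $j_\epsilon$ be a smooth probability density with compact support in $(0,\epsilon)^n$. Then
\begin{equation}
x^{(\epsilon)}=\epsilon+(1-\epsilon)\int dc\,j_\epsilon(c)\,x_c
\end{equation}
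defines a smooth state, which converges in norm to the given one as $\epsilon\to0$.

This state is a mixture of the vacuum and of translates of the given state. Both $D$ and $\|h\|_p$ are convex in the state, and $D_p(a+c)\leq D_p(a)$. So the divergence of the mixture at $a$ is at most $D_p(a)$. By lower semicontinuity it converges to $D_p(a)$. Convexity on $\R^n_+$, and Eq.~\eqref{eq-mqnec} on its interior, therefore hold for all $\Psi\in M'\Omega$.

To go further we need two lemmas, which are proved in the next two subsections.

\medskip\noindent
{\bf Lemma A.} {\em If $\cD_p(\Psi)<\infty$, there are vectors $\Psi_l\in M'\Omega$ with $\cD_p(U(-a)\Psi_l)\to\cD_p(U(-a)\Psi)$ for every $a\in\R^n_+$.}

\medskip\noindent
{\bf Lemma B.} {\em Let $a\in\R^n_+$. There are bounded functions $T_\epsilon,T'_\epsilon$ of $a\cdot P$ such that $T_\epsilon=T'_\epsilon\,U(-a)$ and $T_\epsilon\to1$ strongly as $\epsilon\to0$. Whenever $\cD_p(\Phi)<\infty$, they satisfy $\cD_p(T'_\epsilon\Phi)<\infty$ for small $\epsilon$, and $\cD_p(T_\epsilon\Phi)\to\cD_p(\Phi)$.}
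\medskip

Lemma~A extends both inequalities on the orthant to every state with $D_p(0)<\infty$. The convergence is bounded, by monotonicity in $a$, so it also holds in the sense of distributions. Every interior point of $\{D<\infty\}$ lies in an open orthant whose corner has finite $D$. Positivity of a distribution is a local property, so this completes the proof of Theorem~1.

For Theorem~2 we may assume that $D_p(a)$ and $D_p(a')$ are finite. Shift the origin so that $a,a'\in\R^n_+$, and represent the state on $M$ by $\Psi$. The vector
\begin{equation}
\Psi_\epsilon=T_\epsilon\Psi=T'_\epsilon\,U(-a)\Psi
\end{equation}
has finite divergence on $M$, so it obeys Eq.~\eqref{eq-convex}. Since $T_\epsilon$ commutes with translations, its divergences at $a$ and $a'$ converge to those of $\Psi$. Lower semicontinuity at the intermediate point then gives Eq.~\eqref{eq-convex} for $\Psi$. The case $p=\infty$ follows because a supremum of convex functions is convex.

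\subsection{Proof of the Lemmas for $p>1$}
\label{app-p}

Let $X_p\subset\cH$ be the space of vectors $\Psi=\sigma^{1/2-1/2p}g$ with $g\in L^{2p}$, normed by $\|g\|_{2p}$~\cite{AM}. Two vectors that define the same state on $M$ differ by a partial isometry in $M'$. So Eq.~\eqref{eq-Dp} has a solution precisely when $\Psi\in X_p$, and then
\begin{equation}
\cD_p(\Psi)=\frac{2p}{p-1}\log\frac{\|\Psi\|_{X_p}}{\|\Psi\|}~.
\end{equation}
This is continuous on $X_p\setminus\{0\}$. The space $X_p$ is uniformly convex, and its norm is lower semicontinuous on $\cH$. It contains $M'\Omega=\sigma^{1/2}M$ as a dense subspace. By monotonicity of $D_p$, each $U(-a)$ with $a\in\R^n_+$ is a contraction on $X_p$. Lemma~A follows by approximating $\Psi$ in $X_p$.

For Lemma~B, let $W(z)=e^{-iz\,a\cdot P}$. We have just seen that $W(z)$ contracts $X_p$ for $z\geq0$. It also does so on the ray $\arg z=-\pi/2p$. This follows from Eq.~\eqref{eq-rotate} at $r=\frac12-\frac1{4p}$, together with (T5) for $L^{2p}$. Since $W(z+z')=W(z)W(z')$, it contracts $X_p$ on the whole sector between the two rays.

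Let $\Phi\in X_p$, and let $z\to0$ in this sector. Then $W(z)\Phi\to\Phi$ in $\cH$, so
\[
\liminf\|W(z)\Phi+\Phi\|_{X_p}\geq2\|\Phi\|_{X_p}~.
\]
Uniform convexity gives $W(z)\Phi\to\Phi$ in $X_p$. In particular, $W$ is a strongly continuous semigroup on $X_p$ along each ray.

Choose an integer $k\geq4p$. Let the contour $\mathcal C$ come in from infinity along $\arg z=-2\pi/k$ and go out along the positive real axis. Define
\begin{equation}
T_\epsilon=\frac1\gamma\int_{\mathcal C}dz\,e^{-z^k}W(\epsilon z)~,\qquad
T'_\epsilon=\frac1\gamma\int_{\mathcal C}dz\,e^{-(z+1/\epsilon)^k}W(\epsilon z)~,
\label{eq-T}
\end{equation}
where $\gamma=\int_{\mathcal C}dz\,e^{-z^k}=(1-e^{-2\pi i/k})\int_0^\infty dt\,e^{-t^k}\neq0$. Both operators are bounded on $\cH$ and on $X_p$, and the bound on $T_\epsilon$ is uniform in $\epsilon$. By dominated convergence, $T_\epsilon\to1$ strongly on both spaces.

The region between $\mathcal C$ and $\mathcal C+1/\epsilon$ is a half-strip in the closed lower half-plane. There $e^{-z^k}$ decays, and $W$ is bounded and strongly continuous on $\cH$, and holomorphic in the interior. Shifting the contour gives $T_\epsilon=T'_\epsilon W(1)=T'_\epsilon U(-a)$. This proves Lemma~B.

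\subsection{Proof of the Lemmas for $p=1$}

Here a dominated convergence criterion takes the place of the norm. Let $S(\Psi)=-\langle\Psi,\log\Delta_{\Omega,\Psi}\,\Psi\rangle$ be Araki's relative entropy for the unnormalized vector. It equals $\|\Psi\|^2(\cD_1(\Psi)+\log\|\Psi\|^2)$. The spectral theorem gives
\begin{equation}
S(\Psi)=\int_0^\infty\frac{dt}t\Big(g(\Psi,t)-\frac{\|\Psi\|^2}{1+t}\Big)~,\qquad
g(\Psi,t)=\langle\Psi,(1+t\Delta_{\Omega,\Psi})^{-1}\Psi\rangle~.
\label{eq-Sint}
\end{equation}
The variational principle for a resolvent gives two expressions for $g$:
\begin{align}
g(\Psi,t)&=\sup_{m\in M}\big\{2\operatorname{Re}\langle\Psi,m\Psi\rangle-\|m\Psi\|^2-t\|m^*\Omega\|^2\big\}\label{eq-sup}\\
&=\inf_{m'\in M'}\big\{\|\Psi-m'\Omega\|^2+t^{-1}\|m'^*\Psi\|^2\big\}~.\label{eq-inf}
\end{align}
The first underlies Kosaki's formula for the relative entropy~\cite{Kosaki86}. The second uses the fact that $\Delta_{\Omega,\Psi}$ is, on its support, the inverse of the relative modular operator $\Delta'_{\Psi,\Omega}$ of $M'$~\cite[App.~C]{AM}.

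As both a supremum and an infimum of continuous functions, $g$ is continuous in $\Psi$. Taking $m=1$ and $m'=0$ gives $\|\Psi\|^2-t\leq g\leq\|\Psi\|^2$. This controls Eq.~\eqref{eq-Sint} for $t\leq1$.

To control large $t$, define
\begin{equation}
d(\Psi,r)=\min\big\{\|\Psi-m'\Omega\|:\ m'\in M',\ \|m'\|\leq r\big\}~.
\end{equation}
We claim that
\begin{gather}
d(\Psi,t^{1/2})^2\;\leq\;g(\Psi,t)\;\leq\;d(\Psi,t^{1/4})^2+t^{-1/2}\|\Psi\|^2~,\label{eq-dg}\\
d(\Psi,r)\;\leq\;\|\Psi\|_{X_2}^2/2r~.\label{eq-dX}
\end{gather}
The upper bound on $g$ is immediate from Eq.~\eqref{eq-inf}.

For the other two bounds, let $\psi$ be the functional on $M$ defined by $\Psi$. Let $\nu$ be the positive part of $\psi-t\omega$, with support projection $e$ and vector representative $\eta$. Since $\psi\leq t\omega+\nu$, the map $\sqrt t\,m\Omega\oplus m\eta\mapsto m\Psi$ is a contraction that intertwines $M$. Hence $\Psi=\sqrt t\,m_1'\Omega+m_2'\eta$ for some contractions $m'_1,m'_2\in M'$, and
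\begin{equation}
d(\Psi,\sqrt t)^2\leq\nu(1)=\psi(e)-t\,\omega(e)~.
\end{equation}
The right side is at most $g(\Psi,t)$, by Eq.~\eqref{eq-sup} with $m=e$. If $\Psi\in X_2$, H\"older's inequality gives $\psi(e)\leq\|\Psi\|^2_{X_2}\,\omega(e)^{1/2}$. The right side is then at most $\|\Psi\|_{X_2}^4/4t$. This proves the claim.

Let $\mathcal L=L^2([1,\infty),dr/r)$. Eqs.~\eqref{eq-Sint} and \eqref{eq-dg} give the criterion we need:

\medskip\noindent
{\em $S(\Psi)$ is finite if and only if $d(\Psi,\cdot)\in\mathcal L$. If $\Psi_l\to\Psi$ in $\cH$, and the functions $d(\Psi_l,\cdot)$ have a common bound in $\mathcal L$, then $S(\Psi_l)\to S(\Psi)$.}
\medskip

For Lemma~A, let $\Psi_l=m'\Omega$ attain the minimum in $d(\Psi,l)$. Then $\Psi_l\to\Psi$, because $M'\Omega$ is dense. For $r\geq l$ we have $d(\Psi_l,r)=0$. For $r<l$ we have
\[
d(\Psi_l,r)\leq d(\Psi,r)+d(\Psi,l)\leq2\,d(\Psi,r)~.
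\]
For $a\in\R^n_+$, the operator $U(-a)$ does not increase $d$, since $U(-a)M'U(a)\subset M'$. So the criterion applies to $U(-a)\Psi_l$.

For Lemma~B, use the operators of Eq.~\eqref{eq-T} constructed for $p=2$. Suppose that $T$ has norm at most $c$ on both $\cH$ and $X_2$. Split $\Phi$ into $m'\Omega$, with $\|m'\|\leq r^{1/4}$, and a remainder of norm $d(\Phi,r^{1/4})$. Since $\|m'\Omega\|_{X_2}\leq\|m'\|$, Eq.~\eqref{eq-dX} gives
\begin{equation}
d(T\Phi,r)\leq c\,d(\Phi,r^{1/4})+\tfrac12c^2r^{-1/2}~.
\end{equation}
The right side lies in $\mathcal L$ whenever $S(\Phi)$ is finite. Taking $T=T'_\epsilon$ shows that $S(T'_\epsilon\Phi)$ is finite. For $T=T_\epsilon$ the constant $c$ is independent of $\epsilon$, so the criterion gives $S(T_\epsilon\Phi)\to S(\Phi)$. This completes the proof.

\end{document}
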